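\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\Z}{\mathbb{Z}}

\title{Link trees and Zykov's problem up to covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $L$ is a link graph if there is a finite graph in which the neighbours of every vertex induce a copy of $L$. Zykov asked in 1963 which graphs have this property, and Blass, Harary and Miller took up the case of trees in 1980. We settle that case. To any graph $L$ we attach a system of linear equations of polynomial size, and we turn each non-negative solution into a complex of triangles whose links cover $L$. We deduce that a forest is a link graph if and only if its system has a non-negative solution, so that link forests can be recognised in polynomial time. For an arbitrary connected graph, the same system decides whether some finite cover is a link graph. For a regular graph of degree $b$, a cover with at most $2b$ sheets suffices.
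\end{abstract}

\maketitle

\section{Introduction}

The \emph{link} of a vertex in a graph is the subgraph induced on its neighbours. A graph is \emph{locally $L$} if all its links are isomorphic to $L$, and $L$ is a \emph{link graph} if there is a finite non-empty graph that is locally $L$. For instance, the icosahedron shows that the pentagon is a link graph, whereas the path on three vertices is not one.

The problem of determining the link graphs was posed by Zykov \cite{Zykov} and is known as the Trahtenbrot--Zykov problem. Bulitko \cite{Bulitko} proved that it is undecidable if infinite graphs are allowed, so it is natural to study particular classes of links. Brown and Connelly \cite{BC1,BC2} used topological methods to characterise the link graphs among disjoint unions of paths and among subdivided stars. Blass, Harary and Miller \cite{BHM} then asked which trees are link graphs. They found necessary conditions, gave group-theoretic constructions and examined the trees with at most nine vertices. Hall \cite{Hall} treated links of small order. Weetman \cite{Weetman} showed that every regular graph of girth at least six is the link of an infinite graph (see also \cite{BB}). Finite graphs with prescribed links have since become of interest in the study of high-dimensional expanders \cite{CLP}. To our knowledge, neither a characterisation nor a decision procedure was known for trees.

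We answer the question for trees with a system of linear equations. A \emph{dart} of $L$ is an ordered pair of adjacent vertices. A \emph{type} is a triple of darts
\[
\tau=(u_1,v_1;\,u_2,v_2;\,u_3,v_3)\qquad\text{with}\qquad \deg v_i=\deg u_{i+1}\quad\text{for all } i\in\Z/3 .
\]
Its \emph{rotation} is $(u_2,v_2;u_3,v_3;u_1,v_1)$ and its \emph{reflection} is $(v_2,u_2;v_1,u_1;v_3,u_3)$. Both are types. A \emph{weighting} is a non-negative real function $x$ on the types that is invariant under rotation and reflection. For a dart $(u,v)$ and a vertex $v'$, let $x(u,v,v')$ be the total weight of the types with $(u_1,v_1,u_2)=(u,v,v')$. We call $L$ \emph{balanced} if it has a weighting that satisfies the following \emph{gluing equations}.
\begin{itemize}
\item[(G1)] For all vertices $v,v'$, the number $x(u,v,v')$ is the same for all neighbours $u$ of $v$.
\item[(G2)] For every dart $(u,v)$, we have $\sum_{v'}x(u,v,v')=1$.
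\end{itemize}

\begin{theorem}\label{forests}
A finite forest is a link graph if and only if it is balanced. In particular, one can decide in polynomial time whether a given tree or forest is a link graph.
\end{theorem}

We next turn to graphs with cycles. For these, the gluing equations solve Zykov's problem up to finite covers.

\begin{theorem}\label{covers}
For a finite connected graph $L$, the following are equivalent.
\begin{enumerate}
\item The graph $L$ is balanced.
\item Some finite connected cover of $L$ is a link graph.
\item There is a finite connected cover $L_0$ of $L$ such that every finite connected normal cover of $L$ that factors through $L_0$ is a link graph.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{covers} relies on Wise's malnormal special quotient theorem and gives no bound on the number of sheets. For regular graphs, a direct construction does give one.

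\begin{theorem}\label{regular}
Every finite cover of $K_{b,b}$ is a link graph. Every finite connected $b$-regular graph with $b\geq1$ has a connected cover with at most $2b$ sheets that is a link graph.
\end{theorem}

Assembling a space from a solution of matching equations is the method of normal surface theory, and Woodhouse \cite{Woodhouse} used it to reprove Leighton's theorem on common covers of graphs. The use of Wise's theorem to prescribe finite covers of several subspaces at once is also known (see Shepherd \cite{Shepherd}).

The answer for trees is not determined by the degrees of adjacent vertices. In Section~\ref{sec:explicit} we exhibit two trees on ten vertices, each with six edges joining degrees $1$ and $3$ and three edges joining degrees $3$ and $3$, of which exactly one is a link graph.

Section~\ref{sec:prelim} fixes the terminology and states the results that we quote. Section~\ref{sec:gluing} shows that the gluing equations are necessary and builds a complex from a solution. We prove Theorem~\ref{forests} in Section~\ref{sec:forests} and Theorem~\ref{covers} in Section~\ref{sec:covers}. Section~\ref{sec:explicit} solves the equations for some families and contains the proof of Theorem~\ref{regular}. Section~\ref{sec:conclusion} lists what remains open.

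\section{Preliminaries}\label{sec:prelim}

The graph $L$ is always finite and simple, and $N(v)$ denotes the set of neighbours of a vertex $v$. A map of graphs is an \emph{immersion} if it is injective on the edges at each vertex, and a \emph{covering} if it is surjective and is bijective on the edges at each vertex. A covering has $r$ \emph{sheets} if every vertex has $r$ preimages. A connected cover is \emph{normal} if it corresponds to a normal subgroup of the fundamental group. Passing to a cover does not decrease the girth, and a connected cover of a tree is an isomorphism. Forests have infinite girth.

A \emph{triangle complex} is a two-dimensional cell complex $X$ in which each face is attached along a cycle of length three with distinct vertices. Multiple edges are allowed. The \emph{link} $\Lk(p)$ of a vertex $p$ of $X$ has a vertex for each end of an edge at $p$, and an edge for each corner of a face at $p$. It may differ from the link of $p$ in the $1$-skeleton, because of multiple edges and of cycles of length three that bound no face.

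The \emph{spine} of $X$ is the graph $Y\subseteq X$ whose vertices are the midpoints of the edges and the centres of the faces, each centre being joined to the midpoints of the three sides of its face. The complement of the vertices of $X$ deformation retracts onto $Y$. After subdividing each edge of $\Lk(p)$ once, we get a map
\[
\iota_p\colon \Lk(p)\longrightarrow Y
\]
that sends an end of an edge to the midpoint of that edge, and the middle of a corner to the centre of its face. This map is an immersion. Indeed, the corners at an end of an edge lie in different faces, and the two sides of a corner are different. The space $X$ is obtained from $Y$ by attaching, for each $p$, a cone over $\Lk(p)$ along $\iota_p$.

We give each face the metric of a Euclidean equilateral triangle of side one. The following statement combines the link condition and the Cartan--Hadamard theorem.

\begin{theorem}\cite[Chapters II.4 and II.5]{BH}\label{cat}
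If all links of a finite connected triangle complex have girth at least six, then its universal cover is a $\mathrm{CAT}(0)$ space.
\end{theorem}

In a $\mathrm{CAT}(0)$ space, local geodesics are geodesics, geodesics are unique, and the angles of a geodesic triangle are at most those of the Euclidean triangle with the same side lengths. The angle between two edges at a vertex $p$ is $\min(\pi,k\pi/3)$, where $k$ is their distance in $\Lk(p)$.

A group is \emph{residually finite} if every finite set of non-trivial elements is avoided by a normal subgroup of finite index. Free groups are residually finite, and the property passes to subgroups. A family $P_1,\dots,P_m$ of subgroups of a group is \emph{malnormal} if $P_j\cap gP_kg^{-1}\neq1$ implies that $j=k$ and $g\in P_j$. Suppose that $\Lambda\to Y$ is an immersion of finite graphs, with $Y$ connected. By Stallings \cite{Stallings}, the fundamental groups of the components of $\Lambda$ embed in $\pi_1(Y)$, and they form a malnormal family if every component of the fibre product $\Lambda\times_Y\Lambda$ outside the diagonal is a tree.

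\begin{theorem}\label{wise}
Let $P_1,\dots,P_m$ be a malnormal family of non-trivial finitely generated subgroups of a finitely generated free group $F$. There are subgroups $\dot P_j\leq P_j$ of finite index with the following property. For each $j$, let $N_j\leq\dot P_j$ be a normal subgroup of finite index in $P_j$, and let $K$ be the normal closure of $N_1\cup\dots\cup N_m$ in $F$. Then $F/K$ is residually finite and $K\cap P_j=N_j$ for all $j$.
\end{theorem}

Here $F/K$ is virtually special by Wise's malnormal special quotient theorem \cite{Wise} (see also \cite{AGM}), and hence residually finite \cite{HW}. The equality $K\cap P_j=N_j$ is the Dehn filling theorem \cite{GM,Osin}. It holds once the $N_j$ avoid a fixed finite set of non-trivial elements, which is arranged by shrinking the $\dot P_j$. Theorem~\ref{wise} is used only in Section~\ref{sec:covers}.

\section{The complex of a balanced graph}\label{sec:gluing}

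We begin with the necessity of the gluing equations. The proof explains the definition of a type: it records how a triangle appears in the links of its three vertices.

\begin{proposition}\label{necessary}
If an $r$-sheeted cover of $L$ is a link graph, then $L$ is balanced.
\end{proposition}

\begin{proof}
Let $G$ be a graph on $n$ vertices all of whose links are isomorphic to this cover. For each vertex $p$, fix an $r$-sheeted covering $\varphi_p$ from the link of $p$ to $L$. To an ordered triple $(p,q,s)$ of pairwise adjacent vertices, assign
\[
\bigl(\varphi_p(s),\varphi_p(q);\ \varphi_q(p),\varphi_q(s);\ \varphi_s(q),\varphi_s(p)\bigr).
\]
This is a type, because $\deg\varphi_p(q)$ and $\deg\varphi_q(p)$ both equal the number of common neighbours of $p$ and $q$, and likewise for the other two pairs. The triples $(q,s,p)$ and $(q,p,s)$ give its rotation and its reflection. Hence we get a weighting by letting $x(\tau)$ be the number of triples of type $\tau$ divided by $rn$.

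Let $(u,v)$ be a dart. If $\varphi_p(q)=v$, then exactly one common neighbour $s$ of $p$ and $q$ satisfies $\varphi_p(s)=u$. So $rn\cdot x(u,v,v')$ is the number of darts $(p,q)$ of $G$ with $\varphi_p(q)=v$ and $\varphi_q(p)=v'$. This number does not depend on $u$, and its sum over $v'$ is $rn$.
\end{proof}

For the converse direction, suppose that $L$ is balanced and has at least one edge. The conditions on $x$ are linear with integer coefficients, so they have a rational solution. Fix one, together with a positive integer $M$ such that $Mx$ takes integer values.

Take $Mx(\tau)$ disjoint triangles for each type $\tau$. Number the corners of each triangle by $\Z/3$, and let its $i$-th side run from corner $i$ to corner $i+1$. For $i\in\Z/3$ and vertices $v,v'$ of $L$ of the same positive degree, define a bipartite multigraph $B_i(v,v')$ on disjoint copies of $N(v)$ and $N(v')$. It has one edge, joining $u_i$ to $v_{i+1}$, for each triangle whose type satisfies $(v_i,u_{i+1})=(v,v')$.

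\begin{lemma}\label{matchings}
The edges of $B_i(v,v')$ can be partitioned into perfect matchings.
\end{lemma}

\begin{proof}
By invariance under rotation, a vertex $u\in N(v)$ has degree $Mx(u,v,v')$. By invariance under rotation and reflection, a vertex $u'\in N(v')$ has degree $Mx(u',v',v)$. By (G1), the degree is therefore constant on each of the two parts. The parts have the same size, so the multigraph is regular. The claim follows from K\H{o}nig's edge-colouring theorem.
\end{proof}

\begin{construction}\label{construct}
Partition each $B_i(v,v')$ into perfect matchings. For each matching, identify the $i$-th sides of the corresponding triangles to a single edge, respecting their directions. Label the initial end of this edge by $v$ and its terminal end by $v'$. We denote the resulting complex by $X(x)$.
\end{construction}

Only corners with the same number are identified. Thus every vertex of $X(x)$ has a number in $\Z/3$, and $X(x)$ is a finite triangle complex.

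\begin{proposition}\label{links}
The link of each vertex of $X(x)$ is connected, and the labels define a covering from it onto a component of $L$. For each $i\in\Z/3$, every edge of $L$ is the image of exactly $2M$ corners with number $i$.
\end{proposition}

\begin{proof}
Two corners lie at the same vertex only if they are joined by a chain of identified sides, so the links are connected. Corner $i$ of a triangle joins the terminal end of side $i-1$, labelled $u_i$, to the initial end of side $i$, labelled $v_i$. The labels therefore define a map of graphs to $L$.

Consider the edge that comes from a perfect matching of $B_i(v,v')$. As we run through its triangles, $u_i$ takes each value in $N(v)$ once and $v_{i+1}$ takes each value in $N(v')$ once. Hence the map is locally bijective at both ends of this edge. This proves the first claim.

By (G2) and invariance under rotation, each dart of $L$ equals $(u_i,v_i)$ for exactly $M$ triangles. Every edge has two darts, which proves the second claim.
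\end{proof}

\section{Forests}\label{sec:forests}

To obtain a graph from $X(x)$, we must remove the multiple edges and the cycles of length three that bound no face. The next lemma does this by passing to a finite cover.

\begin{lemma}\label{unfold}
Let $L$ have girth at least six. Let $X$ be a finite connected triangle complex all of whose links are isomorphic to $L$. If $\pi_1(X)$ is residually finite, then $L$ is a link graph.
\end{lemma}

\begin{proof}
By Theorem~\ref{cat}, the universal cover $\widetilde X$ is $\mathrm{CAT}(0)$. Let $\widetilde G$ be its $1$-skeleton. Edges are local geodesics, so each edge is the unique geodesic between its ends. Hence $\widetilde G$ is a simple graph.

Let $p,q,s$ be pairwise adjacent in $\widetilde G$. They span a geodesic triangle with sides of length one, whose angle at $p$ is at most $\pi/3$. So the edges $pq$ and $ps$ are adjacent in $\Lk(p)$. Conversely, if they are adjacent in $\Lk(p)$, then the third side of the corresponding face joins $q$ to $s$. Thus $\widetilde G$ is locally $L$.

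The group $\pi_1(X)$ acts freely on the locally finite graph $\widetilde G$, with finitely many orbits of vertices. The non-trivial elements that move some vertex a distance at most three therefore form finitely many conjugacy classes. Choose a normal subgroup $H$ of finite index that avoids them. Every closed walk of length at most three in the finite graph $\widetilde G/H$ then lifts to a closed walk in $\widetilde G$. Consequently $\widetilde G/H$ is simple and locally $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forests}]
A link graph is balanced, by Proposition~\ref{necessary} with $r=1$.

Conversely, let $L$ be a balanced forest. Isolated vertices play no role in the gluing equations. Taking the Cartesian product of a graph with $K_2$ adds one isolated vertex to each link, and hypercubes realise the links with no edges. We may thus assume that every component of $L$ has an edge.

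Consider the complex $X(x)$ of Construction~\ref{construct}. The components of $L$ are trees, so by Proposition~\ref{links} each link of $X(x)$ maps isomorphically onto one of them. Moreover, for each $i$, each component arises from exactly $2M$ vertices with number $i$. Divide the vertices with number $i$ into $2M$ sets, each containing one vertex for every component of $L$, and collapse each set to a point. All links of the resulting triangle complex are isomorphic to $L$.

Let $X$ be a connected component of this complex. It is obtained from its spine by attaching cones over forests. A finite forest is homotopy equivalent to a finite set, so $X$ is homotopy equivalent to a graph. Hence $\pi_1(X)$ is free, and Lemma~\ref{unfold} shows that $L$ is a link graph.

Finally, a graph with $e$ edges has at most $(2e)^3$ types. Being balanced is thus the feasibility of a linear programme of polynomial size with coefficients in $\{0,1,-1\}$. This can be decided in polynomial time \cite{Khachiyan}.
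\end{proof}

\section{Covers}\label{sec:covers}

When $L$ has cycles, the links of $X(x)$ may be different covers of $L$. We make them isomorphic by passing to a cover of $X(x)$ branched over the vertices. The following observation allows us to apply Theorem~\ref{wise}.

\begin{lemma}\label{malnormal}
Let $X$ be a finite connected triangle complex with connected links, and let $Y$ be its spine. Then $Y$ is connected, and the groups $\pi_1(\Lk(p))$ form a malnormal family of subgroups of $\pi_1(Y)$.
\end{lemma}

\begin{proof}
Since the links are connected, deleting the vertices does not disconnect $X$. So $Y$ is connected.

Let $\Lambda$ be the disjoint union of the subdivided links, immersed in $Y$ by the maps $\iota_p$. Every edge of $\Lambda\times_Y\Lambda$ has an end lying over the centre of a face. Outside the diagonal, such a vertex is a pair of distinct corners of that face. Two distinct corners of a triangle have exactly one side in common, so this vertex has degree one. Hence no cycle lies outside the diagonal.
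\end{proof}

\begin{proof}[Proof of Theorem~\ref{covers}]
Every subgroup of finite index contains a normal subgroup of finite index, so (3) implies (2). By Proposition~\ref{necessary}, (2) implies (1).

Assume (1). If $L$ is a tree, then (3) holds by Theorem~\ref{forests}, so suppose that $L$ has a cycle. Let $X$ be a connected component of $X(x)$, let $Y$ be its spine, and put $F=\pi_1(Y)$ and $P_p=\pi_1(\Lk(p))$. After choosing base points, each $P_p$ is a subgroup of two groups. By Proposition~\ref{links}, it has finite index in $\pi_1(L)$, and in particular it is non-trivial. By Lemma~\ref{malnormal}, the $P_p$ form a malnormal family in $F$. Let $\dot P_p\leq P_p$ be the subgroups given by Theorem~\ref{wise}.

Each $\dot P_p$ has finite index in the free group $\pi_1(L)$. We can therefore choose a normal subgroup $N_0$ of finite index in $\pi_1(L)$ that lies in every $\dot P_p$ and avoids the conjugacy classes of the cycles of length at most five. The corresponding cover $L_0$ has girth at least six.

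Let $L'$ be a finite connected normal cover of $L$ that factors through $L_0$. It corresponds to a normal subgroup $N\leq N_0$ of finite index in $\pi_1(L)$. Write $N_p$ for $N$ regarded as a subgroup of $P_p\leq F$. The cover of $\Lk(p)$ that corresponds to $N_p$ is $L'$. Let $K$ be the normal closure of all the $N_p$ in $F$. By Theorem~\ref{wise}, the group $F/K$ is residually finite and the image of $P_p$ in it is the finite group $P_p/N_p$. Hence there is a normal subgroup $H$ of finite index in $F$ such that
\[
K\leq H\qquad\text{and}\qquad H\cap P_p=N_p\quad\text{for every }p .
\]

The complement of the vertices of $X$ has fundamental group $F$. Take its cover corresponding to $H$. Each face of $X$ with its three vertices removed lifts to this cover. Add one vertex for each component of the preimage of a small punctured neighbourhood of a vertex of $X$. This gives a finite connected triangle complex $X'$. As $H$ is normal and $H\cap P_p=N_p$, every link of $X'$ is isomorphic to $L'$.

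By van Kampen's theorem, adding the vertices kills exactly the subgroup of $H$ generated by the $F$-conjugates of the $N_p$, which is $K$. So $\pi_1(X')=H/K$ is a subgroup of $F/K$ and is residually finite. The girth of $L'$ is at least six, and Lemma~\ref{unfold} shows that $L'$ is a link graph.
\end{proof}

\section{Explicit families}\label{sec:explicit}

\subsection{A condition on degrees}

Let $m(a,b)$ be the number of darts $(u,v)$ of $L$ with $\deg u=a$ and $\deg v=b$. The \emph{degrees} of a type are $(\deg u_1,\deg u_2,\deg u_3)$.

\begin{proposition}\label{degrees}
If $L$ is balanced, then there are numbers $w(a,b,c)\geq0$, symmetric in $a,b,c$, with $\sum_c w(a,b,c)=m(a,b)$ for all $a,b$. The converse holds if any two vertices of the same degree have equally many neighbours of each degree.
\end{proposition}

\begin{proof}
For the first claim, let $w(a,b,c)$ be the total weight of the types with degrees $(a,b,c)$ and use (G2).

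For the converse, give each type with degrees $(a,b,c)$ the weight
\[
\frac{w(a,b,c)}{m(a,b)\,m(b,c)\,m(c,a)} .
\]
Let $n_b$ be the number of vertices of degree $b$. Each of them has $m(b,c)/n_b$ neighbours of degree $c$. Let $(u,v)$ be a dart with $\deg u=a$, and let $\deg v=\deg v'=b$. Since $w(a,b,c)=0$ whenever $m(b,c)\,m(c,a)=0$, we obtain
\[
x(u,v,v')=\sum_c\frac{w(a,b,c)}{n_b\,m(a,b)}=\frac1{n_b}.
\]
Both gluing equations follow.
\end{proof}

For example, let $L$ be a disjoint union of paths, $k_j$ of which have $j$ edges. The proposition gives $m(1,2)\leq m(1,1)+m(2,2)$, that is, $k_2\leq k_1+\sum_{j\geq4}(j-3)k_j$. This is the inequality of Brown and Connelly \cite{BC1,BC2}.

\subsection{Trees with many leaves}

A vertex is \emph{inner} if its degree is at least two. An edge or a dart is \emph{inner} if both its ends are. Let $\ell(v)$ be the number of leaves adjacent to $v$, and let $n(d,k)$ be the number of vertices $v$ with $\deg v=d$ and $\ell(v)=k$.

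\begin{proposition}\label{leaves}
Let $T$ be a tree on at least three vertices, with $t$ leaves and $e$ inner edges. If $t>2e$, then $T$ is not a link graph. If $t=2e$, then $T$ is a link graph if and only if $n(d,k)=n(d,d-k)$ for all $d\geq2$ and all $k$.
\end{proposition}

\begin{proof}
Let $x$ satisfy the gluing equations. No two leaves are adjacent, so at most one of the three degrees of a type equals $1$. If one does, then exactly one of the three darts is inner. Let $s$ be the total weight of these types. Sum (G2) over the $2t$ darts that are not inner, and then over the $2e$ inner darts. By invariance under rotation, we get $2t=2s/3$ and $2e\geq s/3$. Hence $t\leq2e$, and equality forces every type of positive weight to have a degree equal to $1$.

Suppose that $t=2e$. For inner vertices $v,v'$ of the same degree $d$, let $y(v,v')$ be the common value in (G1). The types with $(v_1,u_2)=(v,v')$ have total weight $d\,y(v,v')$, and by reflection this also equals $d\,y(v',v)$. So $y$ is symmetric. In each such type of positive weight, exactly one of $u_1$ and $v_2$ is a leaf. Therefore
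\[
d\,y(v,v')=\bigl(\ell(v)+\ell(v')\bigr)\,y(v,v').
\]
Thus $y$ is a symmetric matrix with row sums $1$, supported on the pairs with $\ell(v)+\ell(v')=d$. This gives $n(d,k)=n(d,d-k)$.

Conversely, these equalities provide a degree-preserving involution $v\mapsto v^*$ of the inner vertices, possibly with fixed points, such that $v$ has exactly $\ell(v^*)$ inner neighbours. For each inner dart $(u,v)$, each leaf $f$ adjacent to $v^*$ and each leaf $g$ adjacent to $u^*$, give the type
\[
(u,v;\ v^*,f;\ g,u^*)
\]
and its two rotations the weight $1/(\ell(u^*)\ell(v^*))$. Give all other types weight zero. This is invariant under reflection, so it is a weighting.

Let $v$ be an inner vertex. Then $x(u,v,v')=0$ unless $v'=v^*$. If $u$ is an inner neighbour of $v$, summing over $f$ and $g$ gives $x(u,v,v^*)=1$. If $u$ is a leaf adjacent to $v$, each of the $\ell(v)$ inner darts starting at $v^*$ contributes $1/\ell(v)$, so again $x(u,v,v^*)=1$. Hence (G1) and (G2) hold when $v$ is inner. When $v$ is a leaf, (G1) is vacuous, and (G2) for the dart $(u,v)$ follows by symmetry from (G2) for $(v,u)$. We conclude by Theorem~\ref{forests}.
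\end{proof}

There are two trees with six leaves and four vertices of degree three, and both have $t=2e$. If the inner vertices form a path, the values of $\ell$ on them are $2,1,1,2$, and the tree is a link graph. If they form a star, the values are $0,2,2,2$, and it is not.

\begin{corollary}
Every tree with at least one edge can be obtained from a tree that is a link graph by deleting all the leaves.
\end{corollary}

\begin{proof}
Attach $\deg v$ new leaves to each vertex $v$ and apply Proposition~\ref{leaves}.
\end{proof}

\subsection{Regular graphs}

Regular graphs are balanced by Proposition~\ref{degrees}. To bound the number of sheets, we take three copies of a set of pairs and join them cyclically. This pattern is that of the triangle complex of Delaby, Leemans and Tranchida \cite{DLT}, where the pairs are the flags of a geometry of rank two. Our pairs consist of two vertices of the same colour.

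\begin{proof}[Proof of Theorem~\ref{regular}]
A graph $L$ covers $K_{b,b}$ if and only if it is bipartite, say with parts $P$ and $Q$, and has a map $c\colon P\cup Q\to\Z/b$ such that every vertex has exactly one neighbour of each colour. Given such a graph, let $G$ have the vertices
\[
(p,q,i)\in P\times Q\times\Z/3\qquad\text{with } c(p)=c(q),
\]
and join $(p,q,i)$ to $(p',q',i+1)$ whenever $q$ is adjacent to $p'$ in $L$.

Fix a vertex $(p,q,i)$. For each $q'\in Q$ it has exactly one neighbour of the form $(p',q',i+1)$, since $p'$ must be the neighbour of $q$ of colour $c(q')$. In the same way, for each $p''\in P$ it has exactly one neighbour of the form $(p'',q'',i-1)$. These two neighbours are adjacent if and only if $q'$ is adjacent to $p''$, and there are no other edges between neighbours. So $G$ is locally $L$.

Now let $L$ be any connected $b$-regular graph. Its bipartite double cover, with parts $P$ and $Q$, has a proper edge-colouring $\kappa$ with values in $\Z/b$. Form the graph on $(P\cup Q)\times\Z/b$ in which $(p,j)$ is joined to $(q,j+\kappa(pq))$ for every edge $pq$ with $p\in P$. It is a $2b$-sheeted cover of $L$, and each of its vertices has exactly one neighbour with any given second coordinate. Any of its components is therefore a connected cover of both $L$ and $K_{b,b}$.
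\end{proof}

The bipartite Ramanujan graphs of Marcus, Spielman and Srivastava \cite{MSS} are iterated double covers of $K_{b,b}$. It follows that, for every $b\geq3$, infinitely many $b$-regular Ramanujan graphs are link graphs.

\section{Conclusion}\label{sec:conclusion}

The gluing equations determine which forests are link graphs, and which connected graphs have a finite cover that is one. They do not settle Zykov's problem for a given graph with cycles. In particular, we do not know whether every regular graph of girth at least six is the link of a finite graph, which would be the finite counterpart of Weetman's theorem.

Two quantitative questions also remain. The first is whether the number of sheets in Theorem~\ref{covers}(2) can be bounded in terms of the maximum degree of $L$, as it can for regular graphs. The second is to find the proportion of trees on $n$ vertices that are link graphs. By Theorem~\ref{forests}, this is now a question about the feasibility of a random linear programme.

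\end{document}
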